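\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\begin{abstract}
A sequence in the unit interval with Poissonian pair correlations is known to be equidistributed. We find the sharp quantitative form of this theorem. If the pair correlations are Poissonian only at distances up to $S/N$, then the largest possible upper limit of the discrepancy is $1/(2\sqrt S)-\Theta(1/S)$, and the largest possible square-integral of an asymptotic density is $1+1/S-\Theta(S^{-4/3})$. For $N$ points whose pair correlation function is at most $2(1+\delta)s$ for $1\le s\le S$, the largest possible discrepancy is asymptotic to $\frac12\sqrt{\delta+1/S}+(\log N)/(\pi\sqrt{2N})$ as $S\to\infty$ and $\delta\to0$, uniformly in $N\ge2S$. We also show that Montgomery's pair correlation conjecture implies that the normalized zeros of the zeta function are equidistributed modulo one.
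\end{abstract}

\title[]{Pair correlations and equidistribution: sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $(x_n)_{n\ge1}$ be a sequence in $[0,1)$, which we regard as a circle, and let $\mu_N$ be the empirical measure of $x_1,\dots,x_N$. The \emph{discrepancy} is
$$
D_N=\sup_I\big|\mu_N(I)-|I|\big|,
$$
where $I$ runs through all arcs, and the sequence is \emph{equidistributed} if $D_N\to0$. Writing $\|\cdot\|$ for the distance to the nearest integer, we set
$$
F_N(s)=\frac1N\,\#\Big\{1\le l,n\le N,\ l\ne n:\ \|x_l-x_n\|\le\frac sN\Big\}.
$$
The sequence has \emph{Poissonian pair correlations} if $F_N(s)\to2s$ for every $s>0$. Independent uniform random points have both properties almost surely.

Aistleitner, Lachmann and Pausinger \cite{alp}, and independently Grepstad and Larcher \cite{gl}, proved that Poissonian pair correlations imply equidistribution. The theorem has since been extended to higher dimensions \cite{hin,st2}, to manifolds \cite{mark} and to correlations of higher order \cite{hz1}. It yields no rate of decay for $D_N$ \cite{tzz}, so a quantitative version must specify the range and the accuracy of the hypothesis. Suppose that
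\begin{equation}\label{hyp}
F_N(s)\le2(1+\delta)s\qquad\text{for }1\le s\le S.
\end{equation}
Bounds for $D_N$ under assumptions of this type were given in \cite{gl} and by Steinerberger \cite{st1}, who asked how the regularity of the points depends on the range $S$. Both bounds were refined by Cohen \cite{cohen}, whose estimate
\begin{equation}\label{coh}
D_N\ll\sqrt\delta+\frac1{\sqrt S}+\frac SN
\end{equation}
is the best we know of. In the other direction, Hauke and Zafeiropoulos \cite{hz2} showed that no bounded range of $s$ forces equidistribution.

We determine how much equidistribution a given range does force. Let $\cP(S)$ be the class of sequences for which $F_N(s)\to2s$ for all $0<s\le S$. Below, $c$ and $C$ are positive absolute constants.

\begin{theorem}\label{th1}
Let $S\ge1$. Every sequence in $\cP(S)$ satisfies
$$
\limsup_{N\to\infty}D_N\le\frac1{2\sqrt S}-\frac cS,
$$
and there is a sequence in $\cP(S)$ for which
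$$
\limsup_{N\to\infty}D_N\ge\frac1{2\sqrt S}-\frac CS.
$$
\end{theorem}

Letting $S\to\infty$ recovers the theorem of \cite{alp,gl}. For sequences that have an asymptotic distribution, \cite[Theorem 2]{alp} bounds the square-integral of the density in terms of the pair correlations. The sharp form of that bound for $\cP(S)$ involves a different exponent.

\begin{theorem}\label{th2}
Let $S\ge1$. If a sequence in $\cP(S)$ has an asymptotic distribution, then this distribution has a density $g$, and
$$
\int_0^1g(x)^2\,dx\le1+\frac1S-\frac c{S^{4/3}}.
$$
There is a sequence in $\cP(S)$ with an asymptotic density $g$ for which
$$
\int_0^1g(x)^2\,dx\ge1+\frac1S-\frac C{S^{4/3}}.
$$
\end{theorem}

For a single set of points we obtain an asymptotic formula. Let $\Delta(N,S,\delta)$ be the supremum of $D_N$ over all $x_1,\dots,x_N$ that satisfy \eqref{hyp}, where $\delta\ge0$.

\begin{theorem}\label{th3}
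As $S\to\infty$ and $\delta\to0$ we have, uniformly for $N\ge2S$,
$$
\Delta(N,S,\delta)=(1+o(1))\left(\frac12\sqrt{\delta+\frac1S}+\frac{\log N}{\pi\sqrt{2N}}\right).
$$
\end{theorem}

The right-hand side of \eqref{coh} is never of smaller order than $N^{-1/3}$. Theorem \ref{th3} shows that the true limit is of order $N^{-1/2}\log N$. Cohen assumes \eqref{hyp} only for integers $s$. Under that assumption our proof still gives $D_N\ll\sqrt{\delta+1/S}+N^{-1/2}\log N$, for all $1\le S\le N/2$ and $\delta\le1$.

The upper bounds in Theorems \ref{th1} and \ref{th2} without their negative terms follow easily from the Fej\'er kernel argument of \cite{alp,st2,mark}. What is new is the negative terms and the matching constructions. We do not determine the best values of $c$ and $C$. The idea is as follows. A set that nearly attains the Fej\'er bound is nearly periodic with period $S/N$. The initial segments of a sequence are nested, while this period shrinks as $N$ grows. So an extremal sequence must keep erasing one periodic pattern and writing another, by adding points only. The negative terms measure the cost of doing so.

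Finally we turn to a question of Arias de Reyna \cite{arias}. Let $\gamma_n$ be the positive ordinates of the zeros of the Riemann zeta function, and let $x_n=\frac{\gamma_n}{2\pi}\log\frac{\gamma_n}{2\pi e}$, so that $x_n/n\to1$. Montgomery's conjecture \cite{mont} predicts \eqref{real} below with $R(u)=1-(\sin(\pi u)/(\pi u))^2$. Arias de Reyna asked whether $(x_n)$ is equidistributed modulo one, and whether this is compatible with the conjecture. In \cite{alp} it was expected that some increasing sequence with these pair correlations fails to be equidistributed. There is no such sequence.

\begin{theorem}\label{th4}
Let $(x_n)$ be a non-decreasing real sequence with $x_n/n\to1$. Assume that for all $s>0$
\begin{equation}\label{real}
\frac1N\,\#\big\{1\le l,n\le N,\ l\ne n:\ |x_l-x_n|\le s\big\}\longrightarrow\int_{-s}^sR(u)\,du,
\end{equation}
where $R$ is even and locally integrable, and $R(u)\to1$ as $u\to\infty$. Then $(\alpha x_n)$ is equidistributed modulo one for every real $\alpha\ne0$.
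\end{theorem}

The short proof is a form of van der Corput's inequality. Its mechanism is known in diffraction theory as the Bombieri--Taylor principle \cite{hof,ls}, and we claim only the application.

\section{Preliminaries}

We write $\|\cdot\|_2$ for the $L^2$ norm on the circle, $T_af(x)=f(x+a)$, and $\sinc x=\sin(\pi x)/(\pi x)$. For $0<h\le1/2$ let
$$
X_{N,h}(x)=\#\{n\le N:\ x_n\in[x,x+h)\}.
$$
Then $\|X_{N,h}\|_2^2=\sum_{l,n\le N}(h-\|x_l-x_n\|)_+$. Together with Parseval's identity this gives the well-known formula (compare \cite{st2,mark,hz2})
\begin{equation}\label{var}
\|X_{N,s/N}\|_2^2=s+\int_0^sF_N(\sigma)\,d\sigma=s^2\sum_{k\in\mathbb Z}|\hat\mu_N(k)|^2\sinc^2\frac{ks}N.
\end{equation}
In particular, for a sequence in $\cP(S)$ and numbers $s_N\le S$ with $s_N\to s$,
\begin{equation}\label{lim}
\|X_{N,s_N/N}\|_2^2\to s^2+s,\qquad\|X_{N,s_N/N}-s\|_2^2\to s.
\end{equation}

\begin{lemma}\label{per}
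Let $(x_n)\in\cP(S)$, and assume that $\mu_N\to\mu$ weakly along a subsequence. Then $\mu$ has a density $g\in L^2$, and
$$
E:=S-S^2\|g-1\|_2^2\ge0.
$$
If $s_N\le S$, $s_N\to S$ and $h_N\to0$, then along the subsequence
$$
\big\|T_{s_N/N}X_{N,h_N}-X_{N,h_N}\big\|_2\le2\sqrt E+o(1).
$$
\end{lemma}

\begin{proof}
The functions $X=X_{N,s_N/N}$ are bounded in $L^2$, and their Fourier coefficients converge to those of $S\mu$. Hence $\mu$ has a density $g\in L^2$, and $X\to Sg$ weakly in $L^2$. By \eqref{lim},
$$
\|X-Sg\|_2^2\to S^2+S-S^2\|g\|_2^2=E.
$$
Now use the identity $T_{s_N/N}X_{N,h_N}-X_{N,h_N}=T_{h_N}X-X$ and the fact that $\|T_{h_N}g-g\|_2\to0$.
\end{proof}

The next lemma supplies points that look independent in pairs, but never split too unevenly. It uses a randomized form of the Golay--Rudin--Shapiro signs \cite{rudin}.

\begin{lemma}\label{fill}
One can attach independent random inputs to the dyadic intervals, and define random points $z_1(I),z_2(I),\dots$ in the closure of each dyadic interval $I$, with the following properties.
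\begin{enumerate}
\item[(i)] The points $z_k(I)$ are pairwise independent and uniform on $I$. They depend only on the inputs of dyadic intervals contained in $I$.
\item[(ii)] The first $n$ points of $I$ are the first $(n+B)/2$ points of its left half together with the first $(n-B)/2$ points of its right half. Here $B=B_n(I)$ depends only on the input of $I$, is symmetric, and satisfies $\mathbb EB^2=n$ and $|B|\ll\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The input of $I$ consists of independent fair bits $\omega,\omega_0,\omega_1,\dots$. For $k\ge0$ with binary digits $k_0,k_1,\dots$, put
$$
b_k=(-1)^{\omega+\sum_i\omega_ik_i+\sum_ik_ik_{i+1}}.
$$
These are pairwise independent fair signs. The sum of $b_k$ over $q2^i\le k<(q+1)2^i$ equals $\pm R_i(a)$, where $a\in\{0,1\}$ is the parity of $q$ and
$$
R_0(a)=1,\qquad R_{i+1}(a)=R_i(0)+(-1)^{\omega_i+a}R_i(1).
$$
By induction $R_i(0)^2+R_i(1)^2=2^{i+1}$. Therefore $B_n=b_0+\dots+b_{n-1}$ is $O(\sqrt n)$.

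Send the $k$-th point of $I$ to the left half if $b_{k-1}=1$, and to the right half otherwise. Number the points arriving in each half in their original order, and iterate. The resulting nested intervals define $z_k(I)$, and (ii) is clear. At every step two different points receive independent fair signs, conditionally on the previous steps. Indeed, they lie either in different intervals, or in the same interval with different numbers. This proves (i).
\end{proof}

\section{Construction of extremal sequences}

Let $\rho_i$ be the $i$-th Rademacher function, which equals $1$ and $-1$ alternately on the dyadic intervals of length $2^{-i}$.

\begin{lemma}\label{con}
Let $S$ be sufficiently large.
\begin{enumerate}
\item[(I)] There is a sequence in $\cP(S)$ with $\limsup_ND_N\ge1/(2\sqrt S)-O(1/S)$.
\item[(II)] There is a sequence in $\cP(S)$ with asymptotic density $1+\eta\rho_1$, where $\eta^2=1/S-O(S^{-4/3})$.
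\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to obtain $F_N(s)\to2s$ for $s<S$, since we may replace $S$ by $S+1$. Let $\Lambda$ be a large absolute constant, and let $S$ be large in terms of $\Lambda$. In Steps 1--4 the implied constants are absolute and do not depend on $\Lambda$. Put
$$
K=\lfloor S^{1/2}/\Lambda\rfloor\ \text{ in case (I)},\qquad K=\lfloor S^{1/3}/\Lambda\rfloor\ \text{ in case (II)},\qquad w=S/K.
$$
Then $w/K\ge\Lambda^2$, and in case (II) also $w/K\ge\Lambda\sqrt w$. We set $\eta=0$ in case (I). In case (II) we set $\eta^2=(1-C_1/K)/S$, with an absolute constant $C_1$ fixed in Step 3.

\medskip\noindent\emph{Step 1: cells, blocks and epochs.}
We build a configuration of points that grows with a real time $t$. \emph{Stage} $\ell$ is the time interval $[w2^\ell,w2^{\ell+1}]$, and only large $\ell$ are used. During this stage, \emph{cells} are the dyadic intervals of length $2^{-\ell}$, \emph{blocks} are those of length $2^{-\lfloor\ell/2\rfloor}$, and $m=t2^{-\ell}\in[w,2w]$.

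The configuration consists of the first $n_j$ points of the $j$-th cell, in the sense of Lemma \ref{fill}, for certain random counts $n_j=n_j(t)$. The counts will be non-decreasing within a stage. At the end of a stage they are divided between the halves of each cell by Lemma \ref{fill}(ii). So the configurations are nested, and our sequence lists the points in order of appearance, with ties broken arbitrarily.

Each stage is divided into \emph{epochs}, in which $m$ runs from some $m_0$ to $m_0+M$. In case (I) there is a \emph{slow} epoch with $M=w-w/K$, followed by a \emph{fast} epoch with $M=w/K$. In case (II) there are $K$ epochs with $M=w/K$.

For a given epoch let $p$ be the least even integer that is at least $S/m_0+2$. Thus $p\asymp K$. Independently for every block and epoch we choose a $p$-periodic sequence $(\xi_j)$, indexed by the cells of the block. Its period is a uniformly random permutation of the vector
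$$
\begin{array}{ll}
\sqrt p\,(1,0,\dots,0)-p^{-1/2}(1,\dots,1)&\text{in a fast epoch},\\[2pt]
p^{-1/2}(1,\dots,1)-\sqrt p\,(1,0,\dots,0)&\text{in a slow epoch},\\[2pt]
\sqrt{1-1/p}\,(1,-1,\dots,1,-1)&\text{in case (II)}.
\end{array}
$$
Each of these vectors has sum $0$ and sum of squares $p-1$. Hence, with $\delta_{jk}$ the Kronecker symbol,
\begin{equation}\label{xi}
\mathbb E\xi_j=0,\qquad\mathbb E\xi_j\xi_k=\delta_{jk}-1/p\qquad(|j-k|<p).
\end{equation}

We also assign a function $\zeta$ to each epoch. In case (I) it is $\rho_2$ in slow epochs and $\rho_1$ in fast ones. In case (II) it is $\rho_i$ with $i\in\{\lfloor\ell/2\rfloor-1,\lfloor\ell/2\rfloor\}$, where the parity of $i$ alternates from one epoch to the next. Let $\zeta^-$ be the function of the preceding epoch. Then $1,\eta\rho_1,\zeta^-,\zeta$ are orthogonal, and they are constant on blocks.

Finally, $\langle\cdot\rangle$ denotes the following average. Pick a block uniformly at random, number its cells from the left, and take the expectation over this choice and all other randomness.

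\medskip\noindent\emph{Step 2: the counts during an epoch.}
We assume inductively that at the beginning of an epoch
$$
n_j=m_0\Big(1+\eta\rho_1+\sqrt{\lambda_0-\eta^2}\,\zeta^-\Big)+A_j,
$$
where $\lambda_0$ is deterministic and the following hold.
\begin{enumerate}
\item[(a)] $S\lambda_0\asymp1$, and $S\lambda_0=1+O(1/K)$ in case (II).
\item[(b)] Given the block, $A_j$ has mean zero and its law does not depend on $j$.
\item[(c)] $\langle A_jA_k\rangle=m_0\delta_{jk}-\lambda_0m_0^2$ for $|j-k|\le S/m_0+1$.
\item[(d)] $|A_j|\ll\sqrt{wK}$ in case (I), and $|A_j|\ll\sqrt w$ in case (II). In a fast epoch we also have the one-sided bound $A_j\le O(\sqrt{w/K})$.
\end{enumerate}
Write $m=m_0+Mu$ and $\theta=\pi u/2$, where $0\le u\le1$. For $0\le r\le1/4$ define
\begin{align*}
\lambda&=\frac{m-r}{m^2}\Big(\lambda_0m_0\cos^2\theta+\frac1p\sin^2\theta\Big),\\
\varphi&=\eta\rho_1+\sqrt{\lambda-\eta^2}\,\big(\zeta^-\cos\theta+\zeta\sin\theta\big),\\
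W_j&=m_0^{-1/2}A_j\cos\theta+\xi_j\sin\theta,\\
y_j(u,r)&=m(1+\varphi)+\sqrt{m-r}\,W_j.
\end{align*}
Note that $\langle\varphi\rangle=0$, $\langle\varphi^2\rangle=\lambda$ and $\langle y_j\rangle=m$. Put $\psi(y)=\{y\}(1-\{y\})$, where $\{y\}$ is the fractional part. We let $r=r(u)$ be the solution of
\begin{equation}\label{fix}
r=\big\langle\psi(y_j(u,r))\big\rangle,
\end{equation}
whose right-hand side does not depend on $j$, by (b). Then we set
$$
n_j=\lfloor y_j(u,r(u))+U_j\rfloor.
$$
Here the $U_j$ are uniform on $[0,1)$, chosen independently for every cell and epoch. For $u=1$ these formulas do not involve $\lambda_0$, $\zeta^-$ or $A_j$. So we can start the construction at the end of an epoch.

\medskip\noindent\emph{Step 3: the counts are well defined and non-decreasing.}
We have
\begin{equation}\label{Sl}
S\lambda=\Big(1-\frac rm\Big)\Big(S\lambda_0\frac{m_0}m\cos^2\theta+\frac S{mp}\sin^2\theta\Big),\qquad\frac{mp}S=\frac m{m_0}+O\Big(\frac1K\Big).
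\end{equation}
Thus $S\lambda\asymp1$, $|\partial_u(S\lambda)|\ll1$ and $|\partial_r(S\lambda)|\ll1/w$. In case (II) we even have $S\lambda=1+O(1/K)$ and $|\partial_u(S\lambda)|\ll1/K$, and we fix $C_1$ so that $S(\lambda-\eta^2)\ge1/K$. In both cases it follows that
$$
|m\varphi|+|\partial_u(m\varphi)|\ll w/\sqrt S=\sqrt{w/K},\qquad|\partial_r(m\varphi)|\ll w^{-1/2}.
$$
By (d) we have $|W_j|\ll\sqrt K$. Therefore
\begin{gather*}
y_j=m\big(1+O(1/\Lambda)\big),\qquad|\partial_ry_j|\ll\sqrt{K/w}\le1/\Lambda,\\
\partial_uy_j=M\big(1+O(1/\Lambda)\big)+\frac\pi2\sqrt{m-r}\,\big(\xi_j\cos\theta-m_0^{-1/2}A_j\sin\theta\big).
\end{gather*}
The last term is at least $-O(M/\Lambda)$. Indeed, in case (II) it is $O(\sqrt w)$, and in a slow epoch it is $O(\sqrt{wK})$. In a fast epoch it is at least $-O(\sqrt{w/K})$, by the one-sided bound in (d) and since $\xi_j\ge-p^{-1/2}$. So for large $\Lambda$ we always have
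$$
0\le y_j\ll w,\qquad|\partial_ry_j|\le1/10,\qquad\partial_uy_j\ge M/2.
$$

The function $\psi$ is $1$-Lipschitz with values in $[0,1/4]$. Hence the right-hand side of \eqref{fix} is a contraction in $r$, and $r(u)$ exists and is unique. Since $y_j$ increases with $u$ for fixed $r$, we have
$$
\big\langle|y_j(u',r)-y_j(u,r)|\big\rangle=M|u'-u|.
$$
It follows that $|r(u')-r(u)|\le\frac{10}9M|u'-u|$. As $\frac12>\frac19$, the function $y_j(u,r(u))$ is increasing, and $n_j$ is non-decreasing. Finally, $y_j(0,0)$ is the integer count at the beginning of the epoch. So $r(0)=0$, and the definitions for consecutive epochs agree.

\medskip\noindent\emph{Step 4: second moments and the induction.}
Given the $y_j$, the errors $n_j-y_j$ are independent, with mean zero and variance $\psi(y_j)$. By \eqref{xi}, (b), (c) and \eqref{fix} we get, for $|j-k|\le S/m_0+1$,
$$
\langle n_jn_k\rangle=m^2(1+\lambda)+\big((m-r)\delta_{jk}-\lambda m^2\big)+r\delta_{jk}=m^2+m\delta_{jk}.
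$$
Since $\langle n_j\rangle=m$, this is the exact identity
\begin{equation}\label{flat}
\langle n_jn_k-\delta_{jk}n_j\rangle=m^2.
\end{equation}

At $u=1$ we take $\lambda$ as the new $\lambda_0$. The new $A_j$ is $\sqrt{m-r}\,\xi_j$ plus a rounding error of size at most $1$. Properties (a)--(d) follow from \eqref{Sl}, \eqref{xi} and \eqref{fix}. The one-sided bound holds because $\xi_j\le p^{-1/2}$ in a slow epoch. The implied constants do not depend on those of the preceding epoch.

At the end of a stage, $m=2w$ is replaced by $w$. The two halves of cell $i$ get the new values $A'=(A_i\pm B_i)/2$. Given the counts, the $B_i$ are independent and symmetric with variance $n_i$, and $|B_i|\ll\sqrt w$. This preserves (a), (b) and (d). If $j,k$ are halves of $i,i'$, and $|j-k|\le S/w+1$, then $|i-i'|\le S/(2w)+1$ and
$$
4\langle A_j'A_k'\rangle=2w\delta_{ii'}-4\lambda w^2\pm2w\delta_{ii'}.
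$$
The sign is $+$ for $j=k$, and $-$ for the two halves of one cell. This is (c) with $m_0=w$. As it holds at every position within a block, it remains true when the blocks are halved.

\medskip\noindent\emph{Step 5: passage to the limit.}
Fix $s<S$, and let $P(t,s)$ be the number of ordered pairs of points at distance at most $s/t$ at time $t$. Pairs from different blocks contribute $O_S(\sqrt t)$. The cells of any other pair satisfy $|j-k|\le S/m+1$. The counts do not depend on the inputs of intervals contained in the current cells. So, given the counts, any two points are independent and uniform in their cells. By \eqref{flat}, the expected number of pairs within blocks is
$$
t^2\sum_{\text{blocks }J}\big|\{(x,y)\in J^2:\ |x-y|\le s/t\}\big|=2st+o(t).
$$
The expected number of points in a fixed dyadic interval $J$ is $t\int_J(1+\varphi)$ for large $t$.

The configurations in different blocks of the preceding epoch are independent. Indeed, each is determined by the variables $\xi$ and $U$ of two epochs and by the inputs of Lemma \ref{fill}, all taken from within that block. There are $O(\sqrt t)$ such blocks, and each contains $O_S(\sqrt t)$ points and close pairs. So both counts above have variance $O_S(t^{3/2})$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely
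\begin{equation}\label{as}
P(t,s)=2st+o(t),\qquad\#\{\text{points in }J\}=t\int_J(1+\varphi)+o(t)
\end{equation}
along $t=k^3$ and $t=w2^\ell$, for all rational $s<S$ and all dyadic $J$. Fix such a realization. Every long initial segment of the sequence lies between the configurations at two times $k^3$ and $(k+1)^3$, and then has $(1+o(1))k^3$ terms. Monotonicity gives $F_N(s)\to2s$ for all $s<S$.

In case (I), at the times $t=w2^\ell$ we have $\varphi=\sqrt\lambda\,\rho_1$, and $S\lambda=1+O(1/K)$ by \eqref{Sl}. Taking $J=[0,1/2)$ in \eqref{as} gives $\limsup D_N\ge(1-O(1/K))/(2\sqrt S)$. In case (II) we have $\int_J\varphi=\eta\int_J\rho_1$ for fixed $J$ and large $t$, so the asymptotic density is $1+\eta\rho_1$. The choice of $K$ gives the stated error terms.
\end{proof}

\section{Proof of Theorem \ref{th1}}

For large $S$ the second assertion is Lemma \ref{con}(I). For bounded $S$ it holds for any sequence with Poissonian pair correlations, if $C$ is large enough.

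Now let $(x_n)\in\cP(S)$. Pass to a subsequence along which $D_N$ tends to its upper limit and $\mu_N$ converges weakly. Let $g$ and $E$ be as in Lemma \ref{per}. Put
$$
w=\frac{\sqrt S}4,\qquad\tau=\frac S{S+w}\ge\frac45,\qquad N'=\lfloor\tau N\rfloor,
$$
and let $Z=X_{N,w/N}$, $Z'=X_{N',w/N}$ and $T=T_{S/N}$. We compare $Z$, which is nearly invariant under $T$ if $E$ is small, with $Z'$, which is not.

Since $w\le S$, for large $N$ we have
$$
\int_0^1Z'\cdot TZ'\,dx=\frac12\int\Big(\frac{N'w}N-\Big|\sigma-\frac{N'S}N\Big|\Big)_+dF_{N'}(\sigma).
$$
The integrand is supported in $[0,S]$, so the right-hand side tends to $\tau^2w^2$. By \eqref{lim} we have $\|Z'\|_2^2\to\tau^2w^2+\tau w$. Hence
$$
\|TZ'-Z'\|_2^2\to2\tau w\ge8w/5.
$$
On the other hand, both $Y=Z-Z'$ and $Z'$ are non-negative. Therefore
$$
\|TY-Y\|_2^2\le2\|Y\|_2^2\le2\big(\|Z\|_2^2-\|Z'\|_2^2\big)\to2(1-\tau^2)w^2+2(1-\tau)w.
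$$
As $1-\tau\le w/S$, this limit is at most $2w(2w^2+w)/S\le3w/4$. Lemma \ref{per} and the triangle inequality now give
$$
2\sqrt E\ge\sqrt{8w/5}-\sqrt{3w/4}\ge\sqrt w/3,
$$
that is,
\begin{equation}\label{E1}
E\ge\sqrt S/144.
\end{equation}
The limit measure has no atoms, so the convergence is uniform on arcs. For any arc $I$,
$$
\Big|\int_I(g-1)\Big|=\Big|\int_0^1(g-1)(\mathbf1_I-|I|)\Big|\le\frac12\|g-1\|_2=\frac12\sqrt{\frac1S-\frac E{S^2}}\le\frac1{2\sqrt S}-\frac1{576S}.
$$
This proves the theorem.

\section{Proof of Theorem \ref{th2}}

The second assertion follows from Lemma \ref{con}(II), with bounded $S$ treated as before. For the first, Lemma \ref{per} now applies along all integers. Since $\int g^2=1+1/S-E/S^2$, we must show that $E\gg S^{2/3}$. By \eqref{E1} we may assume that $S\ge1024$. Put
$$
w=(S/16)^{2/3}\le S/64,\qquad\tau_\pm=\frac S{S\mp w}\le2,\qquad N_\pm=\lfloor\tau_\pm N\rfloor,
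$$
and
$$
Z=X_{N,w/N}-w,\qquad Z_\pm=X_{N_\pm,w/N}-\tau_\pm w.
$$
We have $|\tau_\pm-1|w\le2w^2/S=\sqrt w/8$. Since the point sets are nested,
\begin{equation}\label{nest}
Z_--\sqrt w/8\le Z\le Z_++\sqrt w/8.
\end{equation}

Write $T^y=T_{y/N}$. By Lemma \ref{per}, the functions $T^SZ-Z$ and $T^{S\mp w}Z_\pm-Z_\pm$ have norm at most $2\sqrt E+o(1)$. Hence for fixed $j\ge0$ the functions $T^{jS}Z-Z$ and $T^{jS}Z_\pm-T^{\pm jw}Z_\pm$ have norm at most $2j\sqrt E+o(1)$. We apply $T^{jS}$ to \eqref{nest} and average over $0\le j<32$. This gives
$$
V_--\sqrt w/8-e_-\le Z\le V_++\sqrt w/8+e_+,\qquad V_\pm=\frac1{32}\sum_{j=0}^{31}T^{\pm jw}Z_\pm,
$$
with functions $e_\pm$ of norm at most $62\sqrt E+o(1)$.

Now $32V_\pm$ is a translate of $X_{N_\pm,32w/N}-32\tau_\pm w$, and $32\tau_\pm w\le64w\le S$. So \eqref{lim} gives $\|V_\pm\|_2\le\sqrt w/4+o(1)$. Thus the positive and the negative part of $Z$ each have norm at most $\frac38\sqrt w+62\sqrt E+o(1)$. But $\|Z\|_2\to\sqrt w$. It follows that $124\sqrt E\ge\sqrt w/4$, which proves the theorem.

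\section{Proof of Theorem \ref{th3}}

Write $L=\log N$ and $\kappa=\delta+1/S$. We call a quantity \emph{negligible} if it is $o(\sqrt\kappa+L/\sqrt N)$.

\subsection*{The upper bound}
We may assume that $S\le N/L$, since replacing $S$ by $\min(S,N/L)$ changes $\sqrt\kappa$ by a negligible amount. Put $a_k=|\hat\mu_N(k)|$ and $H=\lfloor\sqrt N\rfloor$. By \eqref{hyp} and monotonicity, $\int_0^sF_N\le(1+\delta)(s^2+1)$ for $1\le s\le S$. So \eqref{var} gives
\begin{equation}\label{fej}
\sum_{k\ne0}a_k^2\sinc^2\frac{ks}N\le\delta+\frac1s+\frac2{s^2}\qquad(1\le s\le S).
\end{equation}
Taking $s=\min(S,N/(2K))$, we get
\begin{equation}\label{l2}
\sum_{0<|k|\le K}a_k^2\ll\kappa+K/N\qquad(1\le K\le H).
\end{equation}
The Cauchy--Schwarz inequality on dyadic ranges then yields
\begin{equation}\label{dy}
\sum_{K_1\le k\le K_2}\frac{a_k}k\ll\sqrt{\frac\kappa{K_1}}+\frac{\log2K_2}{\sqrt N}\qquad(1\le K_1\le K_2\le H).
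\end{equation}

Let $I$ be an arc. Its indicator function has a majorant and a minorant that are trigonometric polynomials of degree at most $H$, at $L^1$ distance $1/(H+1)$ from it. These are Selberg's polynomials \cite[Chapter 1]{ten}. With \eqref{l2} they give
\begin{equation}\label{sel}
\big|\mu_N(I)-|I|\big|\le\sum_{0<|k|\le H}|\hat{\mathbf1}_I(k)|\,a_k+O\big(N^{-1/2}+N^{-1/4}\sqrt\kappa\big),
\end{equation}
and the error term is negligible. If \eqref{hyp} is known only for integers, then \eqref{fej} holds for $s\le\lfloor S\rfloor$ with $\delta+O(1/s)$ on the right. In that case \eqref{dy} and \eqref{sel} still give the bound stated after Theorem \ref{th3}.

We have $\sum_{k\ne0}|\hat{\mathbf1}_I(k)|^2\le1/4$. By \eqref{fej} with $s=S$, the terms with $|k|\le\sqrt L$ therefore contribute at most $(\frac12+o(1))\sqrt\kappa$ to \eqref{sel}. If $\kappa>L^3/N$, then all other terms are negligible by \eqref{dy}, and we are done.

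Suppose that $\kappa\le L^3/N$. By \eqref{dy}, the range $\sqrt L<|k|\le L^5$ is negligible. For the remaining range we integrate \eqref{fej} with respect to $h=s/N$ over $[1/(HL),L^{-4}]$. This is allowed because $S\ge N/L^3$. The right-hand side contributes at most $(\frac12+o(1))L/N$. For $L^5<|k|\le H$, the integral of $\sinc^2(kh)$ is $(\frac12+o(1))/|k|$. Hence
$$
\sum_{L^5<|k|\le H}\frac{a_k^2}{|k|}\le(1+o(1))\frac LN.
$$
The partial sums of $\sum_k\cos(kx)/k$ are uniformly bounded below, so
$$
\sum_{0<|k|\le H}|k|\,|\hat{\mathbf1}_I(k)|^2=\frac1{\pi^2}\sum_{k=1}^H\frac{1-\cos(2\pi k|I|)}k\le\frac L{2\pi^2}+O(1).
$$
By the Cauchy--Schwarz inequality, the remaining range contributes at most $(1+o(1))L/(\pi\sqrt{2N})$, as required.

\subsection*{The lower bound}
For a real function $f$ with mean zero and for $0\le x\le1/2$, put
$$
\Phi_f(x)=N\int_{-x}^x\int_0^1f(y)f(y+z)\,dy\,dz=N\sum_{k\ne0}|\hat f(k)|^2\,\frac{\sin2\pi kx}{\pi k}.
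$$

\begin{lemma}\label{samp}
Let $|f|\le\omega\le1/2$, and let $N$ be large. There are points $x_1,\dots,x_N$ with $|\mu_N(I)-\int_I(1+f)|\le2/N$ for all arcs $I$, and
$$
F_N(s)=2s-1+\Phi_f(s/N)+O(\omega+N^{-1/4})\qquad(1\le s\le N/2).
$$
\end{lemma}

\begin{proof}
Cut the circle into $N$ arcs on each of which $1+f$ has integral $1/N$. Independently choose one point in each arc, with density $N(1+f)$. The first claim is then clear. The arcs have length $(1+O(\omega))/N$. So for $s\ge1$, two independent samples from the same arc are within distance $s/N$ with probability $1-O(\omega)$. Subtracting these diagonal terms gives
$$
\mathbb EF_N(s)=2s+\Phi_f(s/N)-1+O(\omega).
$$
Moving one point within its arc changes $NF_N(s)$ by $O(1)$. By McDiarmid's bounded differences inequality \cite{mcd}, the probability that $|F_N(s)-\mathbb EF_N(s)|>N^{-1/4}$ is at most $2e^{-c\sqrt N}$. Apply this to all $s\in N^{-1}\mathbb Z\cap[1,N/2]$. The other values of $s$ follow because $F_N$ is monotone and $\Phi_f(s/N)$ is $1$-Lipschitz in $s$.
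\end{proof}

Fix $0<\ve<1/4$ and put $\beta=1-\ve$. Let $Q\ge0$ be the largest even integer not exceeding $\beta N/S$, and set
$$
a=\sqrt{\delta+\beta Q/N}\ge\beta\sqrt\kappa-\sqrt{2/N}.
$$
We take $f=f_1+f_2+f_3$, and estimate $\Phi_f(x)$ for $0\le x\le S/N$.

Let $f_1$ be $a$ times the Fourier partial sum of $\rho_1$ of degree $d$. We choose $d=d(\ve)$ so that $\int_0^{1/2}f_1\ge\beta a/2$. Since $\|f_1\|_2\le a$,
$$
\Phi_{f_1}(x)\le2\delta Nx+2\beta Qx.
$$

If $Q=0$, let $f_2=0$. Otherwise let
$$
f_2(y)=\sqrt{\beta Q/N}\,\big(\ve^{-1}\mathbf1_{[0,\ve)}(\{Qy\})-1\big).
$$
Its autocorrelation at $z$ is $(\beta Q/N)\big(\ve^{-1}(1-\|Qz\|/\ve)_+-1\big)$. As $Qx\le1-\ve$, we get
$$
\Phi_{f_2}(x)\le\beta\min(1,2Qx/\ve)-2\beta Qx.
$$
Moreover $\int_0^{1/2}f_2=0$, because $Q$ is even.

If $N/S>L^3$, then $L/\sqrt N$ is negligible, and we let $f_3=0$. Otherwise put $H_1=L^5$, $H_2=\sqrt N/L$ and
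$$
f_3(y)=\sqrt{\frac{8\beta}N}\sum_{k>d,\ k\text{ odd}}\sqrt{c_k}\,\sin2\pi ky,\qquad c_k=e^{-k/H_2}-e^{-k/H_1}.
$$
We have $c_k=1-o(1)$ for $LH_1\le k\le H_2/L$, and hence
$$
\int_0^{1/2}f_3=\sqrt{\frac{8\beta}N}\sum_{k>d,\ k\text{ odd}}\frac{\sqrt{c_k}}{\pi k}\ge\big(\sqrt\beta-o(1)\big)\frac L{\pi\sqrt{2N}}.
$$
We use the identity
$$
\frac4\pi\sum_{k\ge1,\ k\text{ odd}}e^{-k/H_i}\frac{\sin2\pi kx}k=\frac2\pi\arctan\frac{\sin2\pi x}{\sinh(1/H_i)}=:G_i(x)\in[0,1].
$$
Since $\sum_{k\le d}c_k/k=o(1)$, it gives
$$
\Phi_{f_3}(x)=\beta\big(G_2(x)-G_1(x)\big)+o(1)\le\beta\big(1-G_1(x)\big)+o(1).
$$

Suppose that $f_2$ and $f_3$ are both non-zero. Then $2\le Q\le L^3$ and $x\le\beta/2$. For $x\le L^{-4}$ we have $Qx=o(1)$, and for $L^{-4}\le x\le\beta/2$ we have $1-G_1(x)=o(1)$. The three functions have disjoint spectra, so in all cases
$$
\Phi_f(x)=\Phi_{f_1}(x)+\Phi_{f_2}(x)+\Phi_{f_3}(x)\le2\delta Nx+\beta+o(1).
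$$
Also $\sup|f|\ll_\ve\sqrt\kappa+1/L=o(1)$. So the points of Lemma \ref{samp} satisfy
$$
F_N(s)\le2(1+\delta)s-\ve+o(1)\qquad(1\le s\le S),
$$
which gives \eqref{hyp}. Their discrepancy is at least
$$
\int_0^{1/2}f-\frac2N\ge\big(\beta^2-o(1)\big)\Big(\frac12\sqrt\kappa+\frac L{\pi\sqrt{2N}}\Big).
$$
Since $\ve$ was arbitrary, this proves the theorem.

\section{Proof of Theorem \ref{th4}}

Fix $\alpha\ne0$ and $S>0$, and consider the function
$$
Y(x)=\sum_{n\le N:\ x_n\in[x,x+S)}e^{2\pi i\alpha x_n}
$$
on the real line. It is supported in an interval of length $N+o(N)$, and
$$
\int Y=S\sum_{n\le N}e^{2\pi i\alpha x_n},\qquad\int|Y|^2=\sum_{l,n\le N}(S-|x_l-x_n|)_+\cos2\pi\alpha(x_l-x_n).
$$
The Cauchy--Schwarz inequality and \eqref{real} give
$$
\limsup_{N\to\infty}\Big|\frac1N\sum_{n\le N}e^{2\pi i\alpha x_n}\Big|^2\le\frac1S+\frac1{S^2}\int_{-S}^S(S-|u|)\cos(2\pi\alpha u)R(u)\,du.
$$
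With $R$ replaced by $1$, the integral equals $\sin^2(\pi\alpha S)/(\pi\alpha)^2$. The function $R-1$ contributes $o(S^2)$ to it as $S\to\infty$. Hence the left-hand side is zero. This holds for every non-zero multiple of $\alpha$, and Weyl's criterion proves the theorem.

\end{document}
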